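\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{rem}[theorem]{Remark}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\def\cE{{\mathcal E}}
\def\cF{{\mathcal F}}
\def\cG{{\mathcal G}}
\def\cC{{\mathcal C}}
\def\cM{{\mathcal M}}
\def\cP{{\mathcal P}}
\let\ep=\varepsilon
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Ent}{Ent}

\title[Convexity of conic Mabuchi's functional]
{Convexity of conic Mabuchi's functional: a variational proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of L. Li's theorem that the conic Mabuchi functional is convex and continuous along every $\cC^{1,\bar 1}_\beta$ geodesic. The functional is written as a pointwise limit of suprema, and Bochner's formula shows that each supremum is convex. The proof uses no Bergman kernels and no uniform estimates for Monge-Amp\`ere equations, and it does not assume the corresponding theorem without cone singularities.
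\end{abstract}

\maketitle

\section{Introduction}

In 1986 and 1987, Mabuchi \cite{M1,M2} defined the $K$-energy of a K\"ahler class and showed that it is convex along smooth geodesics of K\"ahler potentials. The geodesics constructed by X.X. Chen \cite{Chen} in 2000 need not be smooth, and along them Mabuchi's computation is no longer available. Chen conjectured that convexity holds nevertheless.

Berman and Berndtsson \cite{BB} proved the conjecture. They combine the plurisubharmonic variation of local Bergman kernels with asymptotics of these kernels for degenerate $\cC^{1,\bar1}$ weights, and with a truncation of the volume form. Chen, Li and P\u aun \cite{CLP} then gave a second proof. It rests on $C^0$ and Laplacian estimates for a family of fiberwise Monge-Amp\`ere equations, followed by Banach-Saks averaging.

In 2015, L. Li \cite{Li} carried the second proof over to metrics with a cone singularity along a smooth divisor. His result is the subject of this paper; the definitions are recalled in Sections \ref{sec-2} and \ref{sec-3}, and the proof occupies Section \ref{sec-4}.

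\begin{theorem}[Theorem \ref{thm-final}]
\label{thm-main}
Let $\beta\in(0,1)$, and let $\cG$ be a conic $\cC^{1,\bar1}_\beta$ geodesic between conic K\"ahler potentials $\varphi_0$ and $\varphi_1$. Along $\cG$, the conic Mabuchi functional $\cM_c(\varphi_t)$ is convex and continuous for $t\in[0,1]$.
\end{theorem}

Li's proof needs the conic Laplacian estimate of Guenancia and P\u aun \cite{GP}, and a regularization of the geodesic whose second derivatives are controlled near the divisor. Convexity also follows from the work of Berman, Darvas and Lu \cite{BDL} on twisted $K$-energies along finite energy geodesics. That route starts from the theorem of \cite{BB}, and adds Chen's geodesics and an approximation of potentials with convergent entropy. See also Zheng \cite{Zh} for cone geodesics.

All these arguments pass through an approximation of the fiberwise volume form of a geodesic, in a topology strong enough for the entropy to converge. Here we approximate only the \emph{value} of the functional. For a K\"ahler form $\gamma$ of volume $V_\gamma$, with Monge-Amp\`ere energy $\cE_\gamma$, consider
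$$
\cF_\gamma(f)=\sup_u\Big\{\cE_\gamma(u)-V_\gamma\log\Big(\frac1{V_\gamma}\int_Xe^{u-f}\omega^n\Big)\Big\},
$$
where $u$ runs over bounded $\gamma$-$psh$ functions. The proof has two steps.
\begin{enumerate}
\item[(1)] $\cF_\gamma(f_t)$ is convex in $t$ whenever $\gamma+\Ric\omega+dd^c_{t,X}f\geq0$. For smooth $f$ this follows from Bochner's formula. Since $\cF_\gamma$ involves no derivative of $f$, the statement passes directly to singular $f$. This takes care of both the cone and the low regularity of the geodesic.
\item[(2)] For a suitable choice of $\gamma$ and $f$ depending on a parameter $\ep$, the quantity $\ep^n\cF_\gamma(f_t)$ tends to $\cM_c(\varphi_t)$ as $\ep\to0$, after subtracting affine functions of $t$. The upper bound is Jensen's inequality, and the lower bound comes from testing the supremum on an envelope.
\end{enumerate}
Besides basic pluripotential theory, we use only the Aubin-Yau existence theorem for smooth data. We never need to know how its solution depends on the data.

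Several ingredients have earlier sources. In step (2), the Euler-Lagrange equation of the supremum is the fiberwise equation of \cite{CLP,Li}, up to a change of parameter. Its variational description goes back to Berman \cite{Be13,Be19}. The closest work is that of Darvas and Zhang \cite{DZ}, who define a quantized entropy by such a supremum in the fixed class $[\omega]$, and prove that it converges to the entropy. (We have not been able to compare with their more recent text \cite{DZ2}.) Our $H_\ep$ below is their functional with the K\"ahler class and the reference measure both perturbed, and Lemma \ref{lem-limit} adapts their convergence statement. The upper bound in that lemma is their argument, and the lower bound is the envelope argument of Berman and Boucksom \cite{BBo}. The smooth case of step (1) is an integrated form of the positivity theorems of Schumacher \cite{Sch} and P\u aun \cite{Pa}. It could be deduced from them, but we prove it directly. Its algebraic counterpart is Berndtsson's convexity theorem for Donaldson's $\mathcal L$-functional \cite{Bo}. What we add is the observation that the two perturbations can be matched so that the approximating functionals are exactly convex, and that this proves the theorem without any convergence of volume forms beyond weak convergence.

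\section{Conic metrics and classical results}
\label{sec-2}

Let $(X,\omega)$ be a compact connected K\"ahler manifold of dimension $n$. We write $dd^c=\sqrt{-1}\partial\bar\partial$ and $\Ric\omega=-dd^c\log\det(\omega_{j\bar k})$. For a K\"ahler form $\gamma$, put $\gamma_u=\gamma+dd^cu$ and $V_\gamma=\int_X\gamma^n$, and let $\cP_\gamma$ be the set of bounded $\gamma$-$psh$ functions. The constant $C$ may change from line to line.

\subsection{The model metric}
Let $D=\{s=0\}$ be a smooth divisor, and $\beta\in(0,1)$. As in \cite{Li}, the line bundle $L_D$ carries a smooth metric $\psi$ with curvature $dd^c\psi\geq0$. Put
$$
g:=(1-\beta)\log|s|^2_\psi,\qquad \mu:=e^{-g}\omega^n=\frac{\omega^n}{|s|_\psi^{2-2\beta}}.
$$
The measure $\mu$ is finite, and $dd^cg\geq-(1-\beta)dd^c\psi$. Donaldson's model metric is $\omega_\beta=\omega+dd^c\varphi_\beta$, where $\varphi_\beta$ is a small positive multiple of $|s|_\psi^{2\beta}$. A conic K\"ahler metric is a K\"ahler current which is smooth outside $D$ and quasi-isometric to $\omega_\beta$. We shall only use that $\varphi_\beta$ is continuous, and that
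\begin{equation}
\label{model}
\omega\leq C\omega_\beta,\qquad \omega_\beta^n\leq C\mu .
\end{equation}

\subsection{Classical results}
The following facts are quoted without proof.
\begin{enumerate}
\item[(a)] (Aubin \cite{Au}, Yau \cite{Yau}.) For a K\"ahler form $\gamma$ and $f\in C^\infty(X)$, there is $u\in C^\infty(X)$ with $\gamma_u>0$ and $\gamma_u^n=e^{u-f}\omega^n$.
\smallskip
\item[(b)] (Richberg \cite{Ri}; see also \cite{De}.) Let $\kappa$ be a smooth closed real $(1,1)$ form on a complex manifold. If $f$ is continuous and $\kappa+dd^cf$ dominates a positive hermitian form, then $f$ is a uniform limit of smooth $\kappa$-$psh$ functions.
\smallskip
\item[(c)] (Bedford-Taylor \cite{BT}.) The wedge product of closed positive $(1,1)$ currents with bounded local potentials is positive and multilinear. It is weakly continuous under uniform convergence of the potentials.
\smallskip
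\item[(d)] (Bedford-Taylor \cite{BT}; see also \cite{BBo}.) For $b\in C^0(X)$, the envelope $u=\sup\{v\in\cP_\gamma:v\leq b\}$ belongs to $\cP_\gamma$, and $\gamma_u^n$ is carried by $\{u=b\}$.
\end{enumerate}

\section{Conic energies}
\label{sec-3}

For $u\in\cP_\gamma$, $\varphi\in\cP_\omega$ and a smooth closed real $(1,1)$ form $\alpha$, set
$$
\cE_\gamma(u):=\frac1{n+1}\sum_{j=0}^n\int_Xu\,\gamma_u^{n-j}\wedge\gamma^j,\qquad
\cE^\alpha(\varphi):=\sum_{j=0}^{n-1}\int_X\varphi\,\omega_\varphi^{n-1-j}\wedge\omega^j\wedge\alpha,
$$
and $\cE:=\cE_\omega$. The differential of $\cE_\gamma$ at $u$ is $\gamma_u^n$, and integration by parts gives the usual concavity inequalities \cite{BBGZ}:
\begin{equation}
\label{concave}
\int_X(u-v)\,\gamma_u^n\leq\cE_\gamma(u)-\cE_\gamma(v)\leq\int_X(u-v)\,\gamma_v^n,\qquad u,v\in\cP_\gamma .
\end{equation}
For a K\"ahler form $\chi$, expanding the definitions gives
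\begin{equation}
\label{algebra}
\begin{aligned}
\cE_{\omega+\ep\chi}(\varphi)&=\cE(\varphi)+\ep\,\cE^\chi(\varphi)+O(\ep^2),\\
(n+1)\,\cE(\varphi)&=\cE^\omega(\varphi)+\int_X\varphi\,\omega_\varphi^n .
\end{aligned}
\end{equation}
In the first line, the term $\ep\,\omega_\varphi^{n-1-j}\wedge\omega^j\wedge\chi$ arises $(n-j)+(j+1)=n+1$ times.

\subsection{Conic geodesics}
Let $\Sigma=\{1<|\tau|<e\}$ and $t=\log|\tau|$. A family of functions $(f_t)_{0<t<1}$ on $X$ is identified with a rotation invariant function $f$ on $X\times\Sigma$. Dots denote derivatives in $t$, and forms on $X$ are pulled back to $X\times\Sigma$ without change of notation.

\begin{defn}
A conic $\cC^{1,\bar1}_\beta$ geodesic from $\varphi_0$ to $\varphi_1$ is a current $\cG=\omega+dd^c_{t,X}\Phi$, where $\Phi=(\varphi_t)$ is $\omega$-$psh$ on $X\times\Sigma$ with boundary values $\varphi_0$ and $\varphi_1$, such that
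$$
0\leq\cG\leq C_0(\omega_\beta+dd^ct^2),\qquad \cG^{n+1}=0
$$
for some constant $C_0$.
\end{defn}

\begin{lemma}
\label{lem-geod}
The function $\Phi$ is continuous on $X\times[0,1]$, and $0\leq\omega_{\varphi_t}\leq C_0\omega_\beta$ for every $t\in[0,1]$. Moreover $\cE(\varphi_t)$ is affine on $[0,1]$.
\end{lemma}
\begin{proof}
By the upper bound on $\cG$, the function $C_0(\varphi_\beta+t^2)-\Phi$ agrees almost everywhere with a $(C_0-1)\omega$-$psh$ function $\Phi'$. Then $\Phi+\Phi'=C_0(\varphi_\beta+t^2)$ everywhere, since both sides are $quasi$-$psh$. Two upper semicontinuous functions with continuous sum are continuous. Restricting $\Phi$ and $\Phi'$ to the fibers gives the bounds on $\omega_{\varphi_t}$ for $0<t<1$. Restricting them to $\{x\}\times\Sigma$ gives $0\leq\ddot\Phi\leq2C_0$. Hence $\dot\Phi$ is uniformly bounded, so $\varphi_t$ converges uniformly as $t\to0,1$, and the bounds persist.

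The last statement follows from the standard formula $(n+1)\,dd^c_\tau\cE(\varphi_t)=\int_X\cG^{n+1}$, valid for bounded $\omega$-$psh$ functions $\Phi$ \cite[Section 6]{BBGZ}.
\end{proof}

\subsection{Conic Mabuchi's functional}
Let $\nu$ be a finite positive Borel measure on $X$, and $m=p\nu$ with $p\geq0$ bounded. We write $\Ent(m|\nu)=\int_Xp\log p\,d\nu$. If $\varphi\in\cP_\omega$ and $\omega_\varphi\leq C\omega_\beta$, then $\omega_\varphi^n\leq C\mu$ by (c) and (\ref{model}). For such $\varphi$, Li's definition reads as follows.

\begin{defn}
\label{def-M}
With $\theta:=\Ric\omega-dd^c\psi$, the conic Mabuchi functional is
$$
\cM_c(\varphi):=c(\beta)\,\cE(\varphi)-\cE^\theta(\varphi)+\Ent(\omega_\varphi^n|\mu).
$$
\end{defn}

The value of the constant $c(\beta)$ plays no role here. The only property of the smooth closed form $\theta$ that we use is
\begin{equation}
\label{twist}
\Ric\omega+dd^cg-\theta\geq0,
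\end{equation}
which holds because the left side is at least $\beta\,dd^c\psi$.

We also recall the classical dual formula for the entropy.

\begin{lemma}
\label{lem-dual}
Let $m=p\nu$ be as above, with total mass $V>0$. For every bounded Borel function $w$,
$$
\int_Xw\,dm-V\log\Big(\frac1V\int_Xe^w\,d\nu\Big)\leq\Ent(m|\nu).
$$
The supremum of the left side over $w\in C^0(X)$ equals $\Ent(m|\nu)$.
\end{lemma}
\begin{proof}
The inequality is Jensen's, applied to $w-\log p$ and the probability measure $m/V$. For $w=\log(p+\delta)$, the left side tends to $\Ent(m|\nu)$ as $\delta\to0$. Each such $w$ is the $\nu$-almost everywhere limit of a uniformly bounded sequence of continuous functions.
\end{proof}

\section{Convexity of conic Mabuchi's functional}
\label{sec-4}

Let $\gamma$ be a K\"ahler form, and let $f$ be a Borel function on $X$, bounded above, with $e^{-f}$ integrable. Put
$$
L_\gamma(u,f):=\cE_\gamma(u)-V_\gamma\log\Big(\frac1{V_\gamma}\int_Xe^{u-f}\omega^n\Big),\qquad
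\cF_\gamma(f):=\sup_{u\in\cP_\gamma}L_\gamma(u,f).
$$
Note that $L_\gamma(u,f)$ is increasing in $f$, and is unchanged when a constant is added to $u$.

If $f$ is smooth, the solution $u$ given by (a) attains the supremum. Indeed $L_\gamma(u,f)=\cE_\gamma(u)$, and for $u'\in\cP_\gamma$, (\ref{concave}) and Jensen's inequality give
$$
\cE_\gamma(u')-\cE_\gamma(u)\leq\int_X(u'-u)\,\gamma_u^n\leq V_\gamma\log\Big(\frac1{V_\gamma}\int_Xe^{u'-f}\omega^n\Big).
$$
By monotonicity, $\cF_\gamma$ is therefore always finite. For bounded $f$ and $f'$, the definition shows that
\begin{equation}
\label{lip}
|\cF_\gamma(f)-\cF_\gamma(f')|\leq V_\gamma\sup_X|f-f'| .
\end{equation}

\subsection{The second variation}

\begin{prop}
\label{prop-smooth}
Let $f=(f_t)$ be smooth on $X\times\Sigma$, and suppose that
$$
T:=\gamma+\Ric\omega+dd^c_{t,X}f\geq0 .
$$
Then $F(t):=\cF_\gamma(f_t)$ is convex on $(0,1)$.
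\end{prop}
\begin{proof}
It suffices to find, for each $t_0$, a smooth function $h\leq F$ near $t_0$ with $h(t_0)=F(t_0)$ and $h''(t_0)\geq0$. Indeed, $F$ is continuous by (\ref{lip}). If it were not convex, then $F+\ell+\delta t^2$ would have a local maximum at some $t_0$, for some affine $\ell$ and some $\delta>0$. This would force $h''(t_0)\leq-2\delta$.

Fix $t_0$. By (a), there is a K\"ahler form $\rho=\gamma_u$ with $\rho^n=e^{u-f_{t_0}}\omega^n$. Taking $dd^c\log$ of this equation, we get
\begin{equation}
\label{fiber}
\rho+\Ric\rho=T|_{X\times\{t_0\}} .
\end{equation}
Let $\Delta=\rho^{j\bar k}\partial_j\partial_{\bar k}$. Since $1-\Delta$ is invertible on $C^\infty(X)$, there is a smooth real function $v$ with
$$
v-\Delta v=\dot f .
$$
Here and below, the derivatives of $f$ are taken at $t_0$. Put
$$
h(t):=L_\gamma\big(u+(t-t_0)v,\,f_t\big),\qquad Q:=\int_X\big(|\partial v|_\rho^2+(\Delta v)^2\big)\rho^n .
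$$
Then $h\leq F$ near $t_0$ because $\rho>0$, and $h(t_0)=F(t_0)$ because $u$ attains the supremum.

At $t_0$, the energy term of $h$ has second derivative $\int_Xv\Delta v\,\rho^n=-\int_X|\partial v|^2_\rho\,\rho^n$. The integral $I(t)=\int_Xe^{u+(t-t_0)v-f_t}\omega^n$ satisfies
$$
I(t_0)=V_\gamma,\qquad I'(t_0)=\int_X\Delta v\,\rho^n=0,\qquad I''(t_0)=\int_X\big((\Delta v)^2-\ddot f\,\big)\rho^n .
$$
Therefore
\begin{equation}
\label{second}
h''(t_0)=\int_X\ddot f\,\rho^n-Q .
\end{equation}

Now use the local coordinate $\zeta=\frac12\log\tau$, so that $t=\zeta+\bar\zeta$, and let $Z=\rho^{j\bar k}v_{\bar k}\,\partial_j$. We evaluate $T\geq0$ on the vector $\partial_\zeta-Z$. By (\ref{fiber}), writing $R_{j\bar k}$ for the Ricci tensor of $\rho$, we obtain
\begin{equation}
\label{point}
0\leq\ddot f-2\,\mathrm{Re}\,Z(\dot f)+|\partial v|_\rho^2+R_{j\bar k}Z^j\overline{Z^k} .
\end{equation}
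Integration by parts gives
$$
\int_XZ(\dot f)\,\rho^n=-\int_X(v-\Delta v)\,\Delta v\,\rho^n=Q .
$$
Next, pair the identity $\nabla_j\nabla_{\bar k}Z^j-\nabla_{\bar k}\nabla_jZ^j=R_{j\bar k}Z^j$ with $\overline{Z^k}$ and integrate. This is Bochner's formula
$$
\int_XR_{j\bar k}Z^j\overline{Z^k}\,\rho^n=\int_X\big((\Delta v)^2-|\bar\partial Z|_\rho^2\big)\rho^n\leq\int_X(\Delta v)^2\rho^n .
$$
Hence integrating (\ref{point}) yields $0\leq\int_X\ddot f\,\rho^n-2Q+Q$. By (\ref{second}), this says that $h''(t_0)\geq0$.
\end{proof}

\subsection{Regularization}

\begin{prop}
\label{prop-sing}
Suppose that $\kappa:=\gamma+\Ric\omega>0$. Let $f:X\times[0,1]\to[-\infty,\infty)$ be $\kappa$-$psh$ on $X\times\Sigma$. Assume that $e^f$ is continuous, and that $e^{-f_t}$ is integrable for each $t$. Then $\cF_\gamma(f_t)$ is convex on the closed interval $[0,1]$.
\end{prop}
\begin{proof}
Suppose first that $f$ is finite, hence continuous. For $0<\delta<1$ we have
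$$
\kappa+dd^c_{t,X}\big((1-\delta)f+\delta t^2\big)\geq\delta(\kappa+dd^ct^2)>0 .
$$
By (b), $f$ is thus a uniform limit of smooth $\kappa$-$psh$ functions on $X\times\Sigma$. Averaging makes them rotation invariant. By Proposition \ref{prop-smooth} and (\ref{lip}), $\cF_\gamma(f_t)$ is convex on $(0,1)$ and continuous on $[0,1]$, hence convex on $[0,1]$.

In general, the first case applies to $f^j=\max(f,-j)$ for $j\geq0$. It remains to show that $\cF_\gamma(f^j_t)\to\cF_\gamma(f_t)$ for each $t$. Normalize $u\in\cP_\gamma$ by $\sup_Xu=0$. Green's formula gives $\int_Xu\,\omega^n\geq-C$. As the $f^j$ are uniformly bounded above, Jensen's inequality then gives $\int_Xe^{u-f^j_t}\omega^n\geq a$, with $a>0$ independent of $u$ and $j$. Moreover
$$
0\leq\int_X\big(e^{u-f_t}-e^{u-f_t^j}\big)\omega^n\leq\delta_j:=\int_X\big(e^{-f_t}-e^{-f^j_t}\big)\omega^n,
$$
and $\delta_j\to0$. Hence $0\leq\cF_\gamma(f^j_t)-\cF_\gamma(f_t)\leq V_\gamma\log(1+\delta_j/a)\to0$.
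\end{proof}

\subsection{Approximation of the entropy}
Fix a constant $A$ such that $\chi:=A\omega-\theta$ is K\"ahler. For $\ep>0$ put
$$
\omega_\ep:=\omega+\ep\chi,\qquad\cE_\ep:=\cE_{\omega_\ep},\qquad V_\ep:=V_{\omega_\ep}.
$$
Note that $\cP_\omega\subset\cP_{\omega_\ep}$. For $\varphi\in\cP_\omega$, let $\nu_\varphi:=e^{-A\varphi}\mu$, and define
$$
H_\ep(\varphi):=\sup_{u\in\cP_{\omega_\ep}}\Big\{\frac{\cE_\ep(u)-\cE_\ep(\varphi)}{\ep}-V_\ep\log\Big(\frac1{V_\ep}\int_Xe^{(u-\varphi)/\ep}\,d\nu_\varphi\Big)\Big\}.
$$

\begin{lemma}
\label{lem-limit}
If $\varphi$ is continuous and $0\leq\omega_\varphi\leq C\omega_\beta$, then
$$
\lim_{\ep\to0}H_\ep(\varphi)=\Ent(\omega_\varphi^n|\nu_\varphi).
$$
\end{lemma}
\begin{proof}
For the upper bound, let $m_\ep=(\omega_\varphi+\ep\chi)^n$, a measure of mass $V_\ep$. By (c) and (\ref{model}), each $\omega_\varphi^{n-j}\wedge\chi^j$ is at most $C\nu_\varphi$. So the density of $m_\ep$ with respect to $\nu_\varphi$ is a polynomial in $\ep$ with bounded coefficients, and
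$$
\Ent(m_\ep|\nu_\varphi)\to\Ent(\omega_\varphi^n|\nu_\varphi).
$$
By (\ref{concave}), we have $\cE_\ep(u)-\cE_\ep(\varphi)\leq\int_X(u-\varphi)\,dm_\ep$. Lemma \ref{lem-dual} with $w=(u-\varphi)/\ep$ now gives $H_\ep(\varphi)\leq\Ent(m_\ep|\nu_\varphi)$.

For the lower bound, fix $w\in C^0(X)$ and take
$$
u_\ep:=\sup\{u\in\cP_{\omega_\ep}:u\leq\varphi+\ep w\},\qquad\sigma_\ep:=(\omega_\ep+dd^cu_\ep)^n .
$$
Since $\varphi+\ep\inf_Xw\leq u_\ep\leq\varphi+\ep w$, the functions $u_\ep$ converge uniformly to $\varphi$. Thus $\sigma_\ep\to\omega_\varphi^n$ weakly by (c). By (\ref{concave}) and (d),
$$
\cE_\ep(u_\ep)-\cE_\ep(\varphi)\geq\int_X(u_\ep-\varphi)\,d\sigma_\ep=\ep\int_Xw\,d\sigma_\ep .
$$
We test the supremum defining $H_\ep$ on $u_\ep$. As $(u_\ep-\varphi)/\ep\leq w$, we get
$$
\liminf_{\ep\to0}H_\ep(\varphi)\geq\int_Xw\,\omega_\varphi^n-V_\omega\log\Big(\frac1{V_\omega}\int_Xe^w\,d\nu_\varphi\Big).
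$$
By Lemma \ref{lem-dual}, the supremum of the right side over $w$ is $\Ent(\omega_\varphi^n|\nu_\varphi)$.
\end{proof}

\subsection{Convexity}
Let $\cG=\omega+dd^c_{t,X}\Phi$ be a conic $\cC^{1,\bar1}_\beta$ geodesic, and set
$$
\cM_\ep(t):=H_\ep(\varphi_t)+\frac{\cE_\ep(\varphi_t)-\cE(\varphi_t)}{\ep}.
$$

\begin{lemma}
\label{lem-Mep}
For all small $\ep>0$, the function $\cM_\ep$ is convex on $[0,1]$.
\end{lemma}
\begin{proof}
Take
$$
\gamma:=\ep^{-1}\omega_\ep=(\ep^{-1}+A)\,\omega-\theta,\qquad f:=(\ep^{-1}+A)\,\Phi+g+n\log\ep .
$$
For small $\ep$ we have $\gamma+\Ric\omega>0$. By (\ref{twist}),
$$
\gamma+\Ric\omega+dd^c_{t,X}f=(\ep^{-1}+A)\,\cG+(\Ric\omega+dd^cg-\theta)\geq0 .
$$
Also $e^f$ is continuous by Lemma \ref{lem-geod}, and $e^{-f_t}$ is integrable because $\mu$ is finite. So $\cF_\gamma(f_t)$ is convex on $[0,1]$ by Proposition \ref{prop-sing}.

The scaling relations $\cE_\gamma(u/\ep)=\ep^{-n-1}\cE_\ep(u)$ and $V_\gamma=\ep^{-n}V_\ep$ give
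$$
\ep^nL_\gamma(u/\ep,f_t)=\frac{\cE_\ep(u)}{\ep}-V_\ep\log\Big(\frac1{V_\ep}\int_Xe^{(u-\varphi_t)/\ep}\,d\nu_{\varphi_t}\Big)
$$
for $u\in\cP_{\omega_\ep}$. Taking the supremum over $u$, we find
$$
\cM_\ep(t)=\ep^n\cF_\gamma(f_t)-\ep^{-1}\cE(\varphi_t).
$$
The last term is affine by Lemma \ref{lem-geod}.
\end{proof}

\begin{corollary}
\label{cor-convex}
The function $\cM_c(\varphi_t)$ is convex on $[0,1]$.
\end{corollary}
\begin{proof}
Fix $t\in[0,1]$. By Lemmas \ref{lem-geod} and \ref{lem-limit}, and the two identities (\ref{algebra}),
\begin{align*}
\lim_{\ep\to0}\cM_\ep(t)&=\Ent(\omega_{\varphi_t}^n|\nu_{\varphi_t})+\cE^\chi(\varphi_t)\\
&=\Ent(\omega_{\varphi_t}^n|\mu)+A\int_X\varphi_t\,\omega_{\varphi_t}^n+A\,\cE^\omega(\varphi_t)-\cE^\theta(\varphi_t)\\
&=\cM_c(\varphi_t)+\big((n+1)A-c(\beta)\big)\,\cE(\varphi_t).
\end{align*}
A pointwise limit of convex functions is convex, and $\cE(\varphi_t)$ is affine.
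\end{proof}

\subsection{Continuity at the boundary}

\begin{theorem}
\label{thm-final}
Along any conic $\cC^{1,\bar1}_\beta$ geodesic, $\cM_c(\varphi_t)$ is convex and continuous for $t\in[0,1]$.
\end{theorem}
\begin{proof}
Convexity is Corollary \ref{cor-convex}. A finite convex function on $[0,1]$ is upper semicontinuous, so only lower semicontinuity is left. By Lemma \ref{lem-geod}, the map $t\mapsto\varphi_t$ is continuous in the uniform norm. By (c), the energies $\cE(\varphi_t)$ and $\cE^\theta(\varphi_t)$ are then continuous, and so is $\int_Xw\,\omega_{\varphi_t}^n$ for each $w\in C^0(X)$. Lemma \ref{lem-dual} thus writes $\Ent(\omega_{\varphi_t}^n|\mu)$ as a supremum of continuous functions of $t$, which is lower semicontinuous.
\end{proof}

\begin{rem}
Definition \ref{def-M} follows \cite{Li} literally. The usual log $K$-energy has $\theta=\Ric\omega-(1-\beta)dd^c\psi$ instead. This form satisfies (\ref{twist}) for every smooth metric $\psi$, so the same proof applies to it, with no positivity assumption on $L_D$. Taking $g=0$, $\omega_\beta=\omega$ and $\theta=\Ric\omega$, the proof also gives the convexity theorem of \cite{BB,CLP}.
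\end{rem}

\end{document}
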